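\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\bDelta}{\overline{\Delta}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Covariant Riesz transforms]{A Short Proof of the Boundedness of
Covariant Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Wang showed that on a complete $n$-manifold with $\|Rm\|\le\Lambda_0$,
the operator $\nabla(\Delta_j+\kappa)^{-1/2}$ on $j$-forms is bounded on $L^p$
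for $1<p<\infty$ and large $\kappa$. We give a short proof that treats all $p$
at once and rests on one pointwise inequality and integration by parts. It
bounds the norm by $18\sqrt n\,\max\{p,p/(p-1)\}$ for all
$\kappa\ge c(n)\Lambda_0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On $\mathbb R^n$, the gradient of a function is controlled in $L^p$,
$1<p<\infty$, by the square root of the Laplacian applied to it. This is the
boundedness of the classical Riesz transforms.

Strichartz \cite{Str83} asked on which complete manifolds the same is true. For
functions, Bakry \cite{Bak87} treated a lower Ricci bound, after shifting the
Laplacian by a constant. Coulhon and Duong \cite{CD99} treated $1<p\le2$ under
volume doubling and a heat kernel bound. Recent progress on functions can be
found in \cite{CJLL26} for $p<2$ and in \cite{CDLY26} for $p>2$.

Throughout this paper $M$ is a complete connected Riemannian $n$-manifold
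without boundary, and $\Delta_j\ge0$ is its Hodge Laplacian on $j$-forms.
Bakry's work also covers the exterior derivative of a form and its adjoint.

\begin{theorem}[\cite{Bak87}]\label{thm:Bakry}
If $\|Rm\|\le\Lambda_0$ and $\kappa$ is large in terms of $n$ and $\Lambda_0$,
then $d(\Delta_j+\kappa)^{-1/2}$ and $d^*(\Delta_j+\kappa)^{-1/2}$ are bounded
on $L^p$ for $1<p<\infty$.
\end{theorem}

The local covariant Riesz transform $\nabla(\Delta_j+\kappa)^{-1/2}$ is harder.
Unlike $d$ and $d^*$, the covariant derivative does not commute with the
Laplacian, and the commutator contains $\nabla Rm$. After work of Thalmaier and
F.-Y.~Wang \cite{TW04}, Baumgarth, Devyver and G\"uneysu \cite{BDG23} proved
boundedness for $1<p\le2$ when $Rm$ and $\nabla Rm$ are bounded, and conjectured
it for all $p$. Cheng, Thalmaier and F.-Y.~Wang removed the condition on
$\nabla Rm$ for $p\le2$ \cite{CTW23}. They also proved the conjecture for $p>2$,
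with Kato-class bounds on the curvature and its derivative \cite{CTW25}. Han and
B.~Wang then removed the condition on $\nabla Rm$ for all $p$.

\begin{theorem}[{\cite[Theorem 1.3]{HW26}}]\label{thm:HW}
Suppose $\|Rm\|\le\Lambda_0$ and $1<p<\infty$. If
$\kappa\ge\kappa_0(n,\Lambda_0,p)$ and $0\le j\le n$, then
$\|\nabla(\Delta_j+\kappa)^{-1/2}\|_{p,p}\le C(n,p,\Lambda_0,\kappa)$.
\end{theorem}

Theirs is the only earlier proof of this statement that we know. It lifts the
metric to tangent spaces, passes to harmonic coordinates, and derives Gaussian
$C^{1,\alpha}$ bounds for the heat kernel from parabolic $W^{2,1}_p$ theory. It
then uses a good-$\lambda$ argument for $p>2$ and a weak $(1,1)$ argument for
$p<2$. We prove the following quantitative form of Theorem~\ref{thm:HW} without
any of these tools. Write
\[
q=\frac p{p-1},\qquad p^*=\max\{p,q\}.
\]

\begin{theorem}[\textbf{Main result}]\label{thm:main}
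There is a constant $c(n)>0$ with the following property. Suppose
$\|Rm\|\le\Lambda_0$, where $\Lambda_0>0$, and put $\kappa_0=c(n)\Lambda_0$.
Then
\[
\|\nabla(\Delta_j+\kappa)^{-1/2}\|_{p,p}\le18\sqrt n\,p^*
\]
for all $\kappa\ge\kappa_0$, all $1<p<\infty$ and all $0\le j\le n$.
\end{theorem}

The proof has two ingredients. The first is a bilinear estimate for Poisson
extensions, which needs no curvature hypothesis
(Proposition~\ref{prop:bilinear}). Because of the shift $\kappa$, it controls
the extensions themselves together with their first derivatives. The second is
that $\nabla Rm$ enters the commutator only in divergence form
(Lemma~\ref{lem:comm}). After one integration by parts, the commutator is
therefore a term that the same bilinear estimate controls. Both ingredients are
proved below. Apart from textbook material, we quote only the two classical
facts in Theorem~\ref{thm:facts}. In particular, Theorem~\ref{thm:Bakry} is not
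used.

\begin{remark}
Representing a Riesz transform by a pair of Poisson extensions is Bakry's idea
\cite{Bak87}. The work closest to ours in method is that of Carbonaro and
Dragi\v cevi\'c \cite{CaD13}. They proved the case $j=0$, where exact commutation
is available, from a bilinear estimate. Proposition~\ref{prop:bilinear} is a
vector bundle version of their Theorem~3, with potential terms included as in
Dragi\v cevi\'c and Volberg \cite{DV12}. Those papers use the piecewise defined
Bellman function of Nazarov and Treil \cite{NT97}. Our function \eqref{eq:Q} is
a variant of it that is given by one formula and needs no mollification.
Littlewood--Paley methods were applied to covariant derivatives by Yoshida
\cite{Yos92}, and to commutation relations with a defect by Shigekawa
\cite{Shi06}.
\end{remark}

As in \cite{GP15,HW26}, one can apply the theorem to each factor of
\[
\Hess(\Delta_0+\kappa_0)^{-1}
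=\nabla(\Delta_1+\kappa_0)^{-1/2}\circ d(\Delta_0+\kappa_0)^{-1/2}.
\]
This gives the Hessian estimate of \cite{HW26} with an explicit constant.

\begin{corollary}[Calder\'on--Zygmund inequality]
Under the hypotheses of Theorem~\ref{thm:main}, every $u\in C_c^\infty(M)$
satisfies
\[
\|\Hess u\|_p\le(18\sqrt n\,p^*)^2\big(\|\Delta_0u\|_p+\kappa_0\|u\|_p\big).
\]
\end{corollary}

\section{Preliminary}

We write $\mu$ for the Riemannian measure, $\langle\cdot,\cdot\rangle$ for
pointwise inner products, and $(\cdot,\cdot)$ for $L^2$ inner products. All
bundles are real. Complex forms are covered by taking the real part of the
Hermitian product.

\subsection{Rough Laplacians with a potential}
Let $E\to M$ be a Euclidean vector bundle with a metric connection $\nabla$. We
consider operators
\begin{equation}\label{eq:H}
H=\nabla^*\nabla+W,\qquad W\ge m>0,
\end{equation}
where $W$ is a smooth bounded field of symmetric endomorphisms of $E$ and $m$ is
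a constant. The following facts hold on every complete manifold. See
\cite{Str83} or \cite[Chapter XII]{Gun17} for (i). Part (ii) is the standard
consequence of Kato's inequality $|e^{-sH}f|\le e^{-ms}e^{-s\Delta_0}|f|$; see
\cite[Theorem VII.8]{Gun17}.

\begin{theorem}\label{thm:facts}
Let $H$ be as in \eqref{eq:H}.
\begin{itemize}
\item[(i)] $H$ is essentially self-adjoint on $C_c^\infty(E)$. We denote its
closure by $H$ too.
\item[(ii)] $\|e^{-sH}f\|_r\le e^{-ms}\|f\|_r$ for $s\ge0$, $1\le r\le\infty$
and $f\in L^2\cap L^r$.
\end{itemize}
\end{theorem}

By (i), the inequality $\|\nabla f\|_2^2\le(Hf,f)$ extends from $C_c^\infty(E)$
to $\Dom(H)$. Hence
\begin{equation}\label{eq:graph}
\nabla:\Dom(H)\to L^2\quad\text{is continuous for the graph norm.}
\end{equation}
Combining (ii) with the formulas
\[
e^{-t\sqrt H}=\int_0^\infty e^{-\frac{t^2}{4s}H}\,\frac{e^{-s}}{\sqrt{\pi s}}\,ds,
\qquad H^{-1/2}=\int_0^\infty e^{-t\sqrt H}\,dt,
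\]
we obtain, for $1\le r\le\infty$,
\begin{equation}\label{eq:contract}
\|e^{-t\sqrt H}f\|_r\le e^{-t\sqrt m}\|f\|_r,\qquad
\sqrt m\,\|H^{-1/2}f\|_r\le\|f\|_r .
\end{equation}

\subsection{Poisson extensions}\label{sec:poisson}
By a \emph{Poisson extension} for $H$ we mean
\[
u(t)=e^{-t\sqrt H}f,\qquad f\in L^1\cap L^\infty\cap\bigcap_{k\ge1}\Dom(H^k).
\]
This class of data contains $C_c^\infty(E)$, and it is preserved by $H^{-1/2}$
because of \eqref{eq:contract}. By the spectral theorem, $t\mapsto u(t)$ is
smooth from $[0,\infty)$ into each $\Dom(H^k)$, and it decays exponentially
there with all its derivatives. So $u$ is smooth on $M\times[0,\infty)$ by
interior elliptic regularity, and $u_{tt}=Hu$. By \eqref{eq:graph} and
\eqref{eq:contract}, $u$ is bounded, and for every $k\ge0$
\begin{equation}\label{eq:decay}
\|u(t)\|_1+\|\partial_t^ku(t)\|_2+\|\nabla\partial_t^ku(t)\|_2
=O(e^{-t\sqrt m}).
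\end{equation}
These properties serve only to justify integrations by parts.

Let $\bnabla=(\partial_t,\nabla)$, and let $\bDelta=\partial_t^2-\Delta_0$ be
the Laplacian of $M\times[0,\infty)$, with the analyst's sign. Put
\[
|u|_*=\big(|u_t|^2+|\nabla u|^2+\langle Wu,u\rangle\big)^{1/2}.
\]
Since the connection is metric and $u_{tt}-\nabla^*\nabla u=Wu$, we have
\begin{equation}\label{eq:square}
\bDelta|u|^2=2|u|_*^2 .
\end{equation}

\section{Bilinear estimate}

In this section no assumption is made on the curvature.

\begin{proposition}\label{prop:bilinear}
Let $u$ and $v$ be Poisson extensions for two operators of the form
\eqref{eq:H}, possibly on different bundles. Then, for $1<p<\infty$,
\[
\int_0^\infty\!\!\int_M|u|_*|v|_*\,t\,d\mu\,dt\le6p^*\,\|u(0)\|_p\|v(0)\|_q .
\]
\end{proposition}

The statement is symmetric in $(u,p)$ and $(v,q)$, so we assume $p\ge2$ for the
rest of the section. Let $\theta=1-2/p\in[0,1)$. For $a,b\ge0$ define
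\begin{equation}\label{eq:Q}
F=a^p+b^q,\qquad Q(a,b)=a^2F^\theta+5pF .
\end{equation}
For $a,b>0$ we have
\begin{equation}\label{eq:ab}
a^2=(a^p)^{1-\theta}\le F^{1-\theta},\qquad
b^{q-2}=(b^q)^{-\theta}\ge F^{-\theta}.
\end{equation}
The first inequality gives $0\le Q\le6pF$. It also shows that
\[
dQ=2aF^\theta\,da+(\theta a^2F^{\theta-1}+5p)\,dF
\]
is bounded on bounded subsets of $(0,\infty)^2$.

\begin{lemma}\label{lem:point}
Let $a,b$ be smooth positive functions on $M\times[0,\infty)$. Suppose that
\[
\bDelta a^2=2X^2,\quad|\bnabla a|\le X,\qquad
\bDelta b^2=2Y^2,\quad|\bnabla b|\le Y
\]
for some functions $X,Y$. Then $\bDelta\,Q(a,b)\ge2XY$.
\end{lemma}

\begin{proof}
The chain rule gives $\bDelta a^r=ra^{r-2}\big(X^2+(r-2)|\bnabla a|^2\big)$ for
every $r$, and likewise for $b$. Since $q\le2\le p$ and $p(q-1)=q$, it follows
that
\[
p\,\bDelta F\ge p^2a^{p-2}X^2+q^2b^{q-2}Y^2 .
\]
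Also $|\bnabla F|\le pa^{p-1}X+qb^{q-1}Y$. Hence \eqref{eq:ab} and the
Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{eq:F}
p\,\bDelta F\ge F^{-\theta}Y^2,\qquad p\,\bDelta F\ge\frac{|\bnabla F|^2}{F}.
\end{equation}
Put $Z=a|\bnabla F|/F$. Using $\bDelta F\ge0$, then
$4\theta XZ\le X^2+4\theta^2Z^2$ and $3\theta^2+\theta\le4$, we find
\begin{align*}
\bDelta(a^2F^\theta)
&=F^\theta\Big(2X^2+\frac{4\theta a}{F}\langle\bnabla a,\bnabla F\rangle
-\theta(1-\theta)Z^2+\frac{\theta a^2}{F}\,\bDelta F\Big)\\
&\ge F^\theta\big(2X^2-4\theta XZ-\theta(1-\theta)Z^2\big)
\ge F^\theta(X^2-4Z^2).
\end{align*}
By \eqref{eq:ab} and \eqref{eq:F},
$F^\theta Z^2\le|\bnabla F|^2/F\le p\,\bDelta F$. Therefore
\[
\bDelta\,Q(a,b)\ge F^\theta X^2+p\,\bDelta F
\ge F^\theta X^2+F^{-\theta}Y^2\ge2XY.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bilinear}]
By homogeneity we may assume $\|u(0)\|_p=\|v(0)\|_q=1$. For
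$0<\varepsilon\le1$ set
\[
a=(|u|^2+\varepsilon^2)^{1/2},\qquad b=(|v|^2+\varepsilon^2)^{1/2},\qquad
G=Q(a,b)-Q(\varepsilon,\varepsilon).
\]
Then $|\bnabla a|\le|u||\bnabla u|/a\le|u|_*$, and likewise for $b$. By
\eqref{eq:square} and Lemma~\ref{lem:point},
\[
\bDelta G\ge2|u|_*|v|_* .
\]
The sections $u,v$ are bounded, and $dQ$ is bounded on bounded sets. So there is
a constant $C$, independent of $\varepsilon$, such that
\begin{equation}\label{eq:G}
|G|\le C(|u|+|v|),\qquad
|\bnabla G|\le C\varepsilon^{-1}\big(|u||\bnabla u|+|v||\bnabla v|\big).
\end{equation}
By \eqref{eq:decay}, $\|G(t)\|_1$ and $\|\bnabla G(t)\|_1$ decay exponentially
in $t$.

Fix $o\in M$ and let $\chi_R=(1-\operatorname{dist}(o,\cdot)/R)_+$. This
Lipschitz function has compact support, satisfies $|\nabla\chi_R|\le1/R$, and
increases to $1$ as $R\to\infty$. Integration by parts gives
\[
\int_0^T\!\!\int_M\chi_R\,\bDelta G\;t\,d\mu\,dt
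=\int_M\chi_R\big(G(0)-G(T)+TG_t(T)\big)\,d\mu
-\int_0^T\!\!\int_M\langle\nabla\chi_R,\nabla G\rangle\,t\,d\mu\,dt .
\]
The terms at time $T$ vanish as $T\to\infty$, and the last integral is $O(1/R)$
uniformly in $T$. Letting $T\to\infty$ and then $R\to\infty$, we obtain
\[
2\int_0^\infty\!\!\int_M|u|_*|v|_*\,t\,d\mu\,dt\le\int_MG(0)\,d\mu .
\]
Now let $\varepsilon\to0$. By \eqref{eq:G} and dominated convergence, the
right-hand side tends to
\[
\int_MQ(|u(0)|,|v(0)|)\,d\mu\le6p\big(\|u(0)\|_p^p+\|v(0)\|_q^q\big)=12p.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

From now on $\|Rm\|\le\Lambda_0$ and $E=\Lambda^jT^*M$. The indices $i,k$ denote
components of covariant derivatives in an orthonormal frame, and repeated
indices are summed. A section $v$ of $T^*M\otimes E$ has
$\nabla^*v=-\nabla_iv_i$, so
\begin{equation}\label{eq:div}
|\nabla^*v|\le\sqrt n\,|\nabla v|.
\end{equation}
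The Weitzenb\"ock formula reads $\Delta_j=\nabla^*\nabla+V_j$, where the
symmetric endomorphism $V_j$ is a universal linear function of $Rm$. The
curvature hypothesis is used only in the next lemma.

\begin{lemma}\label{lem:comm}
There is a constant $K=c_0(n)\Lambda_0>0$ such that $|V_j|\le K$ and the
following holds. For $w\in C_c^\infty(E)$ and $v\in C_c^\infty(T^*M\otimes E)$,
the quantity
\[
\mathcal E(w,v):=(\nabla w,\nabla^*\nabla v)-(\Delta_jw,\nabla^*v)
\]
satisfies
\begin{equation}\label{eq:comm}
|\mathcal E(w,v)|\le K\int_M\big(|w||\nabla v|+|\nabla w||v|\big)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $R_{ik}=\nabla_i\nabla_k-\nabla_k\nabla_i$ be the curvature endomorphisms of
$E$. Two applications of the Ricci identity give
\begin{align*}
\nabla_i\nabla_i\nabla_kw
&=\nabla_i\nabla_k\nabla_iw+\nabla_i(R_{ik}w)\\
&=\nabla_k\nabla_i\nabla_iw+(R_{ik}+\Ric_{ik})\nabla_iw+\nabla_i(R_{ik}w).
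\end{align*}
Pair this with $-v_k$ and integrate by parts, without expanding the last term.
Taking $V_j$ into account, we get
\[
\mathcal E(w,v)=\int_M\Big(\langle R_{ik}w,\nabla_iv_k\rangle
-\langle(R_{ik}+\Ric_{ik})\nabla_iw,v_k\rangle
-\langle V_jw,\nabla^*v\rangle\Big)d\mu .
\]
Each of $R_{ik}$, $\Ric_{ik}$ and $V_j$ is bounded by a dimensional multiple of
$\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa\ge\kappa_0:=2K$ and $m=\kappa/2$, so that $K\le m$.

\medskip
\textbf{Step 1: The extensions.}
The operators
\[
H=\Delta_j+\kappa\ \text{ on }E,\qquad
\widetilde H=\nabla^*\nabla+\kappa\ \text{ on }T^*M\otimes E
\]
are of the form \eqref{eq:H} with this $m$. For smooth compactly supported $w$
and $v$,
\begin{equation}\label{eq:parts}
(\nabla w,v)=(w,\nabla^*v),\qquad
(\nabla w,\widetilde Hv)=(Hw,\nabla^*v)+\mathcal E(w,v).
\end{equation}
By \eqref{eq:graph} and \eqref{eq:div}, every term in \eqref{eq:comm} and
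\eqref{eq:parts} is continuous for the graph norms of $H$ and $\widetilde H$. By
Theorem~\ref{thm:facts}(i), these relations therefore hold for all
$w\in\Dom(H)$ and $v\in\Dom(\widetilde H)$.

Fix $f\in C_c^\infty(E)$ and $h\in C_c^\infty(T^*M\otimes E)$, and form the
three Poisson extensions
\[
u=e^{-t\sqrt H}f,\qquad w=e^{-t\sqrt H}H^{-1/2}f,\qquad
v=e^{-t\sqrt{\widetilde H}}h .
\]
They satisfy $w_t=-u$, $Hw=w_{tt}=-u_t$ and $v_{tt}=\widetilde Hv$.

\medskip
\textbf{Step 2: A formula for the Riesz transform.}
Let $\phi(t)=(\nabla w(t),v(t))$. By \eqref{eq:graph} and
Section~\ref{sec:poisson}, $\phi$ is smooth on $[0,\infty)$ and decays
exponentially with its derivatives. Hence
\begin{equation}\label{eq:rep}
(\nabla H^{-1/2}f,h)=\phi(0)=\int_0^\infty\phi''(t)\,t\,dt .
\end{equation}
Applying \eqref{eq:parts} to the first and third terms of $\phi''$, we get
\begin{align*}
\phi''&=(\nabla w_{tt},v)+2(\nabla w_t,v_t)+(\nabla w,\widetilde Hv)\\
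&=-2(u_t,\nabla^*v)-2(\nabla u,v_t)+\mathcal E(w,v).
\end{align*}

\medskip
\textbf{Step 3: The estimate.}
Both potentials are at least $m$. So \eqref{eq:div} and the Cauchy--Schwarz
inequality give, pointwise,
\[
|u_t||\nabla^*v|+|\nabla u||v_t|\le\sqrt n\,|u|_*|v|_*,\qquad
\sqrt m\,\big(|w||\nabla v|+|\nabla w||v|\big)\le|w|_*|v|_* .
\]
Together with \eqref{eq:comm} and $K\le m$, this yields
\[
|\phi''(t)|\le\int_M\big(2\sqrt n\,|u|_*+\sqrt m\,|w|_*\big)|v|_*\,d\mu .
\]
Insert this in \eqref{eq:rep} and apply Proposition~\ref{prop:bilinear} twice,
to $u,v$ and to $w,v$. By \eqref{eq:contract},
\begin{align*}
|(\nabla H^{-1/2}f,h)|
&\le6p^*\big(2\sqrt n\,\|f\|_p+\sqrt m\,\|H^{-1/2}f\|_p\big)\|h\|_q\\
&\le6p^*(2\sqrt n+1)\,\|f\|_p\|h\|_q .
\end{align*}
Taking the supremum over $h$ with $\|h\|_q\le1$ gives
$\|\nabla H^{-1/2}f\|_p\le18\sqrt n\,p^*\|f\|_p$. Since $C_c^\infty(E)$ is dense
in $L^p$, the theorem follows, with $c(n)=2c_0(n)$.
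\end{proof}

\begin{remark}
The proof uses bounds only on $\Ric$, on the curvature of $E$, and on $V_j$. It
therefore applies unchanged to $\nabla(\nabla^*\nabla+V+\kappa)^{-1/2}$ on any
Euclidean bundle with a metric connection of bounded curvature, provided $M$ has
bounded Ricci curvature and $V$ is smooth, symmetric and bounded. The threshold
$\kappa_0$ then depends on $n$ and on these three bounds.
\end{remark}

\end{document}
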